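\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\F}{\mathbb{F}}
\begin{document}

\title{Brain-like fault tolerance of\\ MemComputing machines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Digital MemComputing machines (DMMs) share several features with the biological brain, but have been thought to lack its tolerance to failing components. In this paper I construct DMMs that have it. For any solvable system of bounded-degree polynomial equations in $n$ binary unknowns, a network of polynomially many gates, with short- and long-term memories, thermal noise sources and no global clock, finds a solution and keeps it forever. It does so from every initial state, under analog noise of constant amplitude, while an adversary controls a constant fraction of all the gates. The expected total time spent without a solution is at most $2^{(1+\delta)n}$ for any fixed $\delta>0$, and $O(1.308^n)$ for 3-SAT. I also show that the standard DMM for 3-SAT can be trapped even when it has no faults.
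\end{abstract}

\section{Introduction}
The brain computes with parts that are noisy and that die. It has no central clock, it stores information on both short and long time scales, and it survives the loss of many neurons~\cite{neuro}.

MemComputing is a model of computation that uses memory (time non-locality) to process information~\cite{UMM,DMM2}. Di Ventra~\cite{Brain} compared its machines with the brain and found a number of shared features, with one exception. Digital MemComputing machines (DMMs) resist noise but not faults, since altering one gate alters the problem being solved. He suggested that specialized architectures are generally more fragile, and that the brain may owe its fault tolerance to memory. To my knowledge, no DMM with proven fault tolerance has been given since. The closest results are the healing of shortest paths in memristive networks~\cite{PD} and learned repair rules for logic circuits~\cite{Barylli}.

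More is known for clocked circuits. Repetition~\cite{vN} fails against an adversary who attacks all the copies of one bit, and codes do better~\cite{GS,Spielman}. Anshu {\it et al.}~\cite{Anshu} tolerate the corruption of a fraction $2^{-O((\log N)^{2/3})}$ of the $N$ bits at each step. Gay and Granha Jeronimo~\cite{GJ} reach a constant fraction for quantum circuits, given noiseless classical computation. These schemes need a clock and an input that is already encoded. Recovery from an arbitrary state is known in other settings, such as cellular automata with random faults~\cite{Gacs} and clock synchronization among complete processors~\cite{DW}.

In this paper I remove the exception noted in~\cite{Brain}. I prove that a DMM can tolerate a {\it constant fraction} of adversarial gates, together with constant analog noise, with no global clock and no prepared initial state. The proof borrows several ideas: checking a large computation by small proofs of proximity~\cite{DR,BGHSV}, processing tensor codes one axis at a time~\cite{Spielman,Meir,Anshu}, and breaking deadlocks by chance~\cite{BenOr}. What I add is a dynamics that finds those proofs by itself, and a long-term memory that keeps the adversary from blocking the last steps to a solution.

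\section{MemComputing machines with faulty gates}

\subsection{Traps of the standard equations}
Let us first see why new equations are needed. The standard DMM for 3-SAT~\cite{Bearden} assigns to each clause $m$ the function
\begin{equation}\label{clause}
C_m=\tfrac12\min_{i\in m}\,(1-q_{im}v_i),
\end{equation}
where $v_i\in[-1,1]$ is a voltage and $q_{im}=\pm1$ is the sign of its literal. The dynamics are
\begin{equation}\label{standard}
\begin{split}
\dot v_i&=\sum_{m\ni i}\big[x^l_mx^s_mG_{im}+(1+\zeta x^l_m)(1-x^s_m)R_{im}\big],\\
\dot x^s_m&=20\,(x^s_m+10^{-3})(C_m-\tfrac14),\\
\dot x^l_m&=5\,(C_m-\tfrac1{20}).
\end{split}
\end{equation}
Here $G_{im}=\frac12q_{im}\min_{j\in m,\,j\ne i}(1-q_{jm}v_j)$, while $R_{im}=\frac12(q_{im}-v_i)$ if $i$ attains the minimum in Eq.~(\ref{clause}) and $R_{im}=0$ otherwise. The memories obey $x^s_m\in[0,1]$ and $x^l_m\in[1,x_{\max}]$, with $x_{\max}$ equal to $10^4$ times the number of clauses. Throughout this paper, a velocity pointing out of a bound is set to zero. I take $\zeta=1/10$, one of the published values. It was argued in~\cite{Bearden} that only solutions can trap these dynamics.

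\begin{proposition}\label{trap}
For some satisfiable formula, Eqs.~(\ref{standard}) never reach a solution from an open set of initial states.
\end{proposition}
\begin{IEEEproof}
Take the clause $\bar u_1\vee\bar u_2\vee\bar u_3$ and the clauses $u_j\vee a_{jk}\vee b_{jk}$ for $j\le3$ and $k\le50$. The formula is satisfiable. Denote voltages by the same letters, and put $c_j=(1-u_j)/2$. Consider the states with all $c_j\in[0.1,0.24]$, all $a_{jk},b_{jk}<0$, all $x^l_m=x_{\max}$, and $x^s_m$ equal to $1$ for the first clause and $0$ for the others.

The first clause has $C_m\ge0.76$, and the others have $C_m=c_j$. Hence every memory is pressed strictly against its bound, the $a_{jk}$ and $b_{jk}$ do not move, and
\[
\dot u_j=(5x_{\max}+50)\,c_j-x_{\max}\big(1-\max_{i\ne j}c_i\big).
\]
This is positive at $c_j=0.24$ and negative at $c_j=0.1$. So these states form an invariant set, on which the first clause is false. Now start close enough to one of them whose voltages are strictly inside their ranges. The memories reach their bounds before any voltage leaves its range, and the trajectory enters the set.
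\end{IEEEproof}

This says nothing about the particular initial memories used in simulations. It does show that Eqs.~(\ref{standard}) cannot recover from an arbitrary state, even with perfect gates.

\subsection{Asynchronous dynamics}
The machines I construct keep the clause function~(\ref{clause}) and the two types of memory. They differ from earlier DMMs in two ways: the gates act only through the memories, and the search is driven by thermal switching. Voltages lie in $[-1,1]$, with $-1$ and $+1$ standing for the bits $0$ and $1$. There are four kinds of elements.

{\it Gates.} A gate reads at most three voltages and outputs their clause function~(\ref{clause}). Gates are collected in {\it groups}. A {\it current} is the mean of the average outputs of two groups.

{\it Sources.} A source is a two-state element that takes a fresh uniform value $\pm1$ at the ticks of its own Poisson clock of rate $1$.

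{\it Short-term memories.} Each of these is a voltage $x^s$ driven by two currents $I_0$ and $I_1$:
\begin{equation}\label{short}
\dot x^s=x^s+3f_\lambda(I_1)-3f_\lambda(I_0)+\xi .
\end{equation}
The function $f_\lambda(I)$ equals $1$ for $I\le\lambda$, equals $0$ for $I\ge2\lambda$, and is linear in between. The term $\xi$ is noise.

{\it Answer terminals.} There are $N$ two-state elements $s_i=\pm1$. Each has a {\it long-term memory} $x^l_i\in[-1,1]$, driven by one current $I^l_i$:
\begin{equation}\label{long}
\dot x^l_i=x^l_i+3-3f_\lambda(I^l_i)+\xi .
\end{equation}
Each also has its own Poisson clock, of slow rate $\Lambda/N$. With probability $1-\theta$ a tick is an {\it erase}, which sets $x^l_i$ to $-1$. Otherwise it is a {\it write}, which draws a uniform sign and assigns it to $s_i$ if $x^l_i>0$.

All clocks and draws are independent. The constants $\theta$ and $\lambda$ (which takes three values in the machine) do not depend on the problem size. All velocities are bounded, so no speed is hidden in the unit of time.

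\subsection{Noise and faults}
An adversary who knows the machine chooses its initial state and a set containing at most a fraction $\varepsilon$ of its gates. These gates are {\it faulty}, and may output any signal in $[0,1]$. This covers removing a gate, changing its truth table, and rewiring its inputs. The adversary also adds an error of at most $\eta$ to the output of every other gate, and chooses each noise term subject to $|\xi|\le1/2$. The faulty set is fixed in advance. The signals may depend on the entire past, but not on future ticks or draws.

A failed source, memory or terminal is accounted for by declaring faulty all the gates connected to it. Here $s_i$ and $x^l_i$ count as one element. No working gate then reads the failed element, so only gate faults need to be analyzed. In my construction each answer terminal is connected to an $O(1/N)$ fraction of the gates, so a constant fraction of these terminals may fail too. The answer must therefore be stored in a code. The {\it readout} is the result of applying a polynomial-time decoder, independent of the problem, to $(s_i)$.

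\subsection{Fault tolerance}
\begin{theorem}\label{main}
For every integer $D\ge1$ and every $\delta\in(0,1)$ there are $\varepsilon,\eta>0$ such that the following holds for all large $n$. From any system of polynomial equations of degree at most $D$ in $n$ unknowns over $\F_2$, one can construct in polynomial time a machine with $n^{O(1)}$ gates. If the system has $S\ge1$ solutions, then against every adversary:
\begin{enumerate}
\item[(i)] with probability one, the readout is eventually constant and equal to a solution;
\item[(ii)] the expected total time, over all $t\ge0$, during which the readout is not a solution is at most $2^{(1+\delta)n}/S$.
\end{enumerate}
\end{theorem}

Part (ii) bounds the time to the first solution, and also all the time that the adversary can make the machine lose afterwards. The next Section proves the theorem.

\section{Construction of the machine}
Distances between words are relative Hamming distances, and the distance to the empty set is $1$. I use three known results.

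{\it Codes}~\cite{Forney}. For every $R<1$ there is $\Delta>0$ such that, for all large $k$, one can construct in polynomial time a binary linear code $\cC$ with $k$ message bits, length $\ell\le k/R$ and distance at least $2\Delta$. It comes with a circuit of size $O(k^c)$ that corrects a fraction $\Delta$ of errors, where $c$ is an absolute constant. The tensor power $\cC^{\otimes j}$ has distance at least $(2\Delta)^j$, and decoding one axis at a time corrects a fraction $\Delta^j$ of errors.

{\it Testing}~\cite{Viderman}. Let $d\ge3$. The mean distance from $\cC^{\otimes(d-1)}$ of the axis-parallel hyperplanes of a word $w$ is at least $(2\Delta)^d/(2d^2)$ times $\dist(w,\cC^{\otimes d})$. By iteration, the mean distance from $\cC^{\otimes2}$ of its axis-parallel planes is at least $\kappa'\dist(w,\cC^{\otimes d})$, where $\kappa'\in(0,1]$ depends only on $d$ and $\Delta$.

{\it Proofs of proximity}~\cite{Dinur,GM}. There is an absolute constant $\kappa\in(0,1]$ with the following property. From a Boolean circuit $Q$ and a bit $b$ one can construct in polynomial time a list $\psi_b(w,\pi)$ of clauses, each with at most three literals. If $Q(w)=b$, some $\pi$ satisfies all of them. For all $w$ and $\pi$, the fraction of violated clauses is at least $\kappa\dist(w,Q^{-1}(b))$.

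\subsection{Short-term memory}
Given a circuit $Q$ and a radius $r\in(0,1]$, a {\it block} has one input voltage $v_j$ for each input of $Q$, and one short-term memory with $\lambda=\kappa r/12$. For each $b\in\{0,1\}$ it has a {\it verifier}, with its own sources $(w,\pi)$, which produces the current $I_b$. The first group of the verifier consists of the clauses $\psi_b(w,\pi)$. The second consists of the clauses $w_j\vee\bar v_j$ and $\bar w_j\vee v_j$ for all $j$.

Call a memory of either type, or its block, {\it healthy} if at most a fraction $\lambda/2$ of each group feeding it is faulty. I will take $\eta\le\lambda/4$. The currents of a healthy memory are then within $3\lambda/4$ of their {\it ideal} values, those given by exact gates reading the same voltages.

Call a time interval a {\it sweep} if, within it, the sources of every verifier in the machine take each of their configurations and hold it for two time units.

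\begin{lemma}\label{block}
Suppose that $Q=b$ on the ball of radius $r$ around a word $w^*$. Suppose that, during a time interval, the inputs of a healthy block equal $w^*$ outside a fraction $\lambda$ of the positions. After any sweep inside this interval, $x^s$ equals the bit $b$ until the interval ends.
\end{lemma}
\begin{IEEEproof}
Where $v_j=w^*_j$, the outputs of the two clauses of position $j$ add up to $1$ if $w_j\ne w_j^*$, and to $0$ otherwise. Elsewhere their sum lies in $[0,1]$. So each actual current is within $\lambda/4+3\lambda/4=\lambda$ of
\[
\tfrac12(\text{fraction of violated proof clauses})+\tfrac14\dist(w,w^*).
\]
For the verifier of $1-b$, the triangle inequality shows that this is at least $\kappa r/4=3\lambda$, whatever its sources do. Hence $f_\lambda(I_{1-b})=0$ throughout the interval.

During a sweep the verifier of $b$ holds $w^*$ and a valid proof for two time units, and then $f_\lambda(I_b)=1$. By Eq.~(\ref{short}), $x^s$ moves toward the bit $b$ with speed at least $3/2$, so it arrives. It stays there, since the opposing drive is zero and $|\xi|<1$.
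\end{IEEEproof}

The sources thus fluctuate freely, and the memory retains the only output that they can ever certify.

Sweeps are frequent if each verifier has at most $P=\lceil\sqrt n\,\rceil$ sources. In three time units, a source takes a prescribed value during the first and holds it for the other two with probability at least $(1-e^{-1})e^{-2}/2>2^{-5}$. Put $T=3\cdot2^{6P}$. Whatever the past, an interval of length $T$ then fails to be a sweep with probability at most
\begin{equation}\label{sweep}
n^{O(1)}\,2^P\exp(-2^P).
\end{equation}

\subsection{Information overhead}
I now embed the problem in the topology. Let $k=\lceil n^{1/d}\rceil$ and $N=\ell^d$. Every circuit $Q$ below has size $O(\ell^{c'})$ for an absolute constant $c'$. So for a large enough absolute constant $d\ge3$, each verifier has at most $P$ sources. Choose $R$ so close to $1$ that $N\le(1+\delta/4)n$ for large $n$, and decrease $\Delta$ so that $\Delta<1/(2D)$.

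Pad the unknowns to an array $y\in\F_2^{[k]^d}$. Its encoding $X$ under $\cC^{\otimes d}$ has one bit for each answer terminal. Call $X$ a {\it solution word} if the first $n$ bits of $y$ solve the system. There are at least $S$ such words. The readout decodes $(s_i)$ and returns the first $n$ bits.

Write the equations as $e_1(y)=\dots=e_m(y)=0$. After discarding linearly dependent equations and adding trivial ones, $n\le m\le(n+1)^D$. Encode the vector $(e_1,\dots,e_m)$ with a code from the same family. The result is a list of polynomials $g_j$. All of them vanish at a solution, and at any other $y$ at least a fraction $2\Delta$ of them equal $1$. Since $y_i^2=y_i$, we can write
\begin{equation}\label{poly}
g_j(y)=c_j+\langle A_j,\,y^{\otimes D}\rangle ,
\end{equation}
where $c_j$ is a bit and $A_j$ is an array with $K=Dd$ axes.

For $0\le h\le K$, let $Z^h_j$ be the array obtained from $y^{\otimes D}\otimes A_j$ by contracting axis $a$ with axis $K+a$ for every $a\le h$, and then encoding each remaining axis with $\cC$. Three facts follow from linearity.
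\begin{itemize}
\item Each entry of $Z^0_j$ is the product of $D$ entries of $X$ and a known bit.
\item For $h\ge1$, each entry of $Z^h_j$ comes from one plane of $Z^{h-1}_j$. This plane is a codeword of $\cC^{\otimes2}$, and the entry is the trace of the $k\times k$ matrix that it encodes.
\item $Z^K_j$ is the single bit $g_j(y)+c_j$.
\end{itemize}

The machine has the following layers.

{\it Layers $0,\dots,K$.} Layer $h$ has one block for each entry of each $Z^h_j$, with $r=\Delta^2$ and $\lambda=\lambda_1=\kappa\Delta^2/12$. A block of layer $0$ reads $D$ answer terminals, and its circuit computes the product above. A block of layer $h\ge1$ reads the short-term memories of the corresponding plane in layer $h-1$. Its circuit decodes the plane and takes the trace, adding $c_j$ if $h=K$.

Now fix $\theta>0$ so small that
\begin{equation}\label{theta}
\begin{split}
&\theta\le\tfrac12\min\{\Delta^d,\ \Delta\lambda_1^{K+1}\},\\
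&(1-\theta)\,(\theta^2/2e)^{\theta}\ge2^{-\delta/4},
\end{split}
\end{equation}
and put $\gamma=\kappa'\theta/2$.

{\it Test layer.} There is one block for each axis-parallel plane of answer terminals, with $r=\gamma/5$ and $\lambda=\lambda_2=\kappa\gamma/60$. Its circuit returns $1$ exactly when the plane is farther than $\gamma/4$ from $\cC^{\otimes2}$. Since $\gamma/4\le\Delta^2$, this is decided by decoding and re-encoding.

{\it Long-term layer.} Each $x^l_i$ has $\lambda=\lambda_3=\gamma/12$ and its own two groups of one-input gates, with outputs $(1+x^s)/2$. The first group reads every memory of layer $K$. The second reads every memory of the test layer.

Repeating all the gates of a group equally often does not change its ideal average. I use this to give the groups within each layer the same size, and the $K+3$ layers the same number of gates, up to factors of two. The total size remains polynomial.

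Finally, take $\eta=\min_j\lambda_j/4$. The constant $\varepsilon$ is chosen last, and the constants in $O(\varepsilon)$ depend only on $D$ and $\delta$. By Markov's inequality, all but an $O(\varepsilon)$ fraction of the memories in each layer are healthy. Let $\cG$ be the set of answer terminals whose long-term memory is healthy, and let $s_\cG$ be their state.

\subsection{Robustness against noise and faults}
Call $s_\cG$ {\it far} if it differs from every solution word in more than $\theta N$ positions of $\cG$. If it is not far, then $s$ is within distance $\theta+O(\varepsilon)\le\Delta^d$ of a solution word, and the readout is a solution.

\begin{lemma}\label{verdict}
Let $s_\cG$ be constant on $[t_0,t_1)$, where $t_1$ may be infinite. Suppose that the first $K+1$ intervals of length $T$ after $t_0$ are sweeps. Then on $[t_0+(K+1)T,\,t_1)$, for every $i\in\cG$:
\begin{enumerate}
\item[(a)] $f_{\lambda_3}(I^l_i)=1$ if $s_\cG$ agrees with a solution word;
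\item[(b)] $f_{\lambda_3}(I^l_i)=0$ if $s_\cG$ is far.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Extend $s_\cG$ to a fixed word $\bar s$ on all $N$ positions, taking the solution word in case (a).

First consider any codeword $X$, with message $y$. Call terminal $i$ {\it reliable} if $i\in\cG$ and $\bar s_i=X_i$. Call a block in layers $0,\dots,K$ reliable if it is healthy and at most a fraction $\lambda_1$ of its inputs come from unreliable elements. Its circuit is constant on the ball of radius $\Delta^2$ around the correct input. In layer $0$ this ball is a single point, and in the later layers the decoder corrects it. By Lemma~\ref{block} and induction, the reliable blocks of layer $h$ hold their correct values from time $t_0+(h+1)T$ on. In layer $K$ these values are the $g_j(y)$.

Let $\phi_h$ be the unreliable fraction of layer $h$, and $\phi_{-1}$ that of the terminals. All elements of one layer are read equally often by the next. Markov's inequality therefore gives $\phi_h\le\phi_{h-1}/\lambda_1+O(\varepsilon)$, and so
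\begin{equation}\label{phi}
\phi_K\le\lambda_1^{-(K+1)}\dist(\bar s,X)+O(\varepsilon).
\end{equation}

Next consider the test layer. All but an $O(\varepsilon)$ fraction of its blocks are healthy and have at most a fraction $\lambda_2$ of their inputs outside $\cG$. Apply Lemma~\ref{block} to such a block, with $w^*$ its plane of $\bar s$. From time $t_0+T$ on it holds $0$ if this plane is a codeword, because $\gamma/5<\gamma/4$. It holds $1$ if the plane is at distance at least $\gamma/2$ from $\cC^{\otimes2}$, because $\gamma/2-\gamma/5>\gamma/4$.

In case (a), take $X=\bar s$. All but an $O(\varepsilon)$ fraction of layer $K$ and of the test layer hold $0$. The ideal value of $I^l_i$ is then $O(\varepsilon)$.

In case (b), suppose first that $\dist(\bar s,\cC^{\otimes d})>\theta/2$. The planes of $\bar s$ have mean distance at least $\gamma$ from $\cC^{\otimes2}$, so at least a fraction $\gamma/2$ of them have distance at least $\gamma/2$. Hence a fraction $\gamma/2-O(\varepsilon)$ of the test layer holds $1$. Otherwise $\bar s$ is within $\theta/2$ of a codeword $X$, which cannot be a solution word. By Eqs.~(\ref{theta}) and~(\ref{phi}), at least a fraction $2\Delta-\Delta/4-O(\varepsilon)$ of layer $K$ holds $1$. Either way, the ideal value of $I^l_i$ is at least $\gamma/4-O(\varepsilon)=3\lambda_3-O(\varepsilon)$.

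The actual current is within $3\lambda_3/4$ of the ideal one. For small $\varepsilon$ it is thus at most $\lambda_3$ in case (a), and at least $2\lambda_3$ in case (b).
\end{IEEEproof}

\subsection{Long-term memory and convergence}
Between cases (a) and (b) lies a range of states in which the adversary may control the verdict. If the terminals obeyed the verdict directly, the adversary could freeze the wrong bits there and release the right ones. The long-term memory prevents this. By Eq.~(\ref{long}), $x^l_i$ has three properties:
\begin{itemize}
\item it reaches $+1$ within two time units when $f_{\lambda_3}(I^l_i)=0$;
\item once at $+1$, it stays there until an erase, whatever the current;
\item once at $-1$, it stays there while $f_{\lambda_3}(I^l_i)=1$.
\end{itemize}

\begin{IEEEproof}[Proof of Theorem~\ref{main}]
Set
\[
\begin{split}
T_0&=(K+1)T+2,\qquad L_0=\lceil (N/\theta)\ln(2N)\rceil,\\
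L&=L_0+N,\qquad 1/\Lambda=4(L+1)T_0=2^{O(\sqrt n)}.
\end{split}
\]
The ticks of all the answer terminals form a Poisson process of rate $\Lambda$. They cut time into {\it gaps}, in each of which $s_\cG$ is constant. Each tick has a {\it label}, made of its terminal, its type and, for a write, the sign drawn. The labels are independent of one another, of the tick times and of the sources.

Call a gap {\it complete} if it lasts longer than $T_0$ and begins with $K+1$ sweeps of length $T$. At the end of a complete far gap, Lemma~\ref{verdict}(b) gives $x^l_i=+1$ for all $i\in\cG$.

Consider a far gap and condition on the history up to its start. Number it $0$, and number the following ticks and gaps $1,2,\dots$. By the choice of $\Lambda$ and Eq.~(\ref{sweep}), gaps $0,\dots,L$ are all complete with probability at least $1/2$. This event is independent of the labels. Assume that it occurs, and require the following three events of the labels.

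{\it Approach.} Let $s'$ be a fictitious copy of $s_\cG$ that obeys every write. Require that $s'$ first ceases to be far at some tick $J\le L_0$. With probability at least $1/2$, every terminal receives a write within $L_0$ ticks, and $s'$ is then uniform. Distinct solution words remain distinct on $\cG$. So the requirement has probability at least $S\,2^{-N-1}$. Gaps $0,\dots,J-1$ are complete and, by induction, far for the real machine. Hence every write on $\cG$ up to tick $J$ is obeyed, and $s_\cG=s'$. Tick $J$ is a write, so just after it $x^l_i=+1$ for all $i\in\cG$.

{\it Crossing.} Choose a solution word $X$ that now differs from $s_\cG$ on a set $B\subseteq\cG$ with $|B|\le\theta N$. Require that the next $|B|$ ticks write $X_i$ at the terminals $i\in B$, in any order. Given the earlier labels, this has probability
\[
|B|!\Big(\frac{\theta}{2N}\Big)^{|B|}\ge\Big(\frac{\theta|B|}{2eN}\Big)^{|B|}\ge\Big(\frac{\theta^2}{2e}\Big)^{\theta N},
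\]
since $(\theta u/2e)^u$ decreases on $[0,\theta]$. No erase intervenes, so these writes are obeyed whatever the verdict is. Afterwards $s_\cG$ agrees with $X$.

{\it Locking.} Require that the next tick of each $i\in\cG$ be an erase. This has probability at least $(1-\theta)^N$. Gap $J+|B|\le L$ is complete. By Lemma~\ref{verdict}(a), $f_{\lambda_3}(I^l_i)=1$ on $\cG$ from before the end of this gap, for as long as $s_\cG$ is unchanged. Each $x^l_i$ is thus erased before terminal $i$ receives another write, and then stays at $-1$. So there is no first change of $s_\cG$, and it agrees with $X$ forever.

By Eq.~(\ref{theta}), the conditional probability that no gap after gap $L$ is far is therefore at least
\[
p=\tfrac14\,S\,2^{-(1+\delta/4)N}.
\]
Apply this to the first far gap, then to the first far gap more than $L$ ticks later, and so on. Each application is the last with probability at least $p$. The expected number of far gaps is thus at most $(L+1)/p$. Whether a gap is far is known at its start, and its conditional mean length is $1/\Lambda$. The expected total time in far gaps is at most
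\[
\frac{L+1}{p\Lambda}\le\frac{2^{(1+\delta/4)^2n+O(\sqrt n)}}{S}\le\frac{2^{(1+\delta)n}}{S},
\]
which proves (ii).

With probability one, only finitely many gaps are far. After the last of them, the solution words decoded in two successive gaps are within distance $2\theta+O(\varepsilon)+1/N<(2\Delta)^d$ of each other. They are therefore equal, which proves (i).
\end{IEEEproof}

\section{Spin glasses and satisfiability}

\subsection{Spin glasses}
Consider the example of~\cite{Brain}, $H=-\sum_{i>j}J_{ij}\sigma_i\sigma_j$, with $n$ spins on a graph of bounded degree and bounded integer couplings. Given an attainable energy $E$, we seek a configuration with $H\le E$. Split the bonds into sets of a fixed size $g$. Add unknowns for the binary digits of the energy of each set. Add one more for each gate of a linear-size circuit that sums these energies and compares the total with $E$.

All the resulting equations have bounded degree, and there are $O(n\log g/g)$ new unknowns. For large $g$, Theorem~\ref{main} gives a fault-tolerant machine with time $2^{(1+\delta)n}$, for any fixed $\delta>0$. If $E$ is the ground-state energy, the machine settles in a ground state.

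\subsection{Beyond exhaustive search}
The factor $1/S$ in Theorem~\ref{main} lets the machine use a better sampler than uniform guessing. Fix an integer $w$. A partial assignment {\it forces} a variable of a 3-SAT formula if, after substitution, some set of at most $w$ clauses implies its value. The PPSZ algorithm~\cite{PPSZ} visits the $n$ variables in random order, sets the forced ones and guesses the others. Let $p_w$ be its success probability. For every $\nu>0$ there is a $w$ such that
\begin{equation}\label{ppsz}
p_w\ge2^{-(2\ln2-1+\nu)n}
\end{equation}
for all satisfiable formulas with $n$ large~\cite{Hertli,SS}.

\begin{corollary}
For fixed $w$ and $\delta>0$, the conclusions of Theorem~\ref{main} hold for satisfiable 3-SAT formulas with the time bound $2^{\delta n}/p_w$. The assignment is a polynomial-time function of the formula and the readout. In particular, the bound can be taken to be $O(1.308^n)$.
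\end{corollary}
\begin{IEEEproof}
I approximate PPSZ by a polynomial map of bounded degree. Put $\nu=\delta/5$. Generate the order by independent uniform arrival times in $[0,1]$. For a solution $\sigma$, let $F$ count the variables forced by the earlier ones when those are set as in $\sigma$. Then $p_w=\sum_\sigma\mathbb E\,2^{F-n}\ge2^{-n}$.

Cut $[0,1]$ into $M$ equal {\it levels}, with $M$ a power of two. Let $F'$ count the variables forced by those in strictly lower levels. I claim that, for a large constant $M$,
\begin{equation}\label{loss}
\Pr[F-F'>2\nu n]\le2\cdot8^{-n}.
\end{equation}
Put $\rho=16^{-1/\nu}$. The probability that more than $\nu n$ variables arrive after time $1-\rho$ is at most $2^n\rho^{\nu n}=8^{-n}$. Before that time, each waiting variable arrives at rate at most $1/\rho$. A variable counted in $F$ but not in $F'$ must arrive between the moment it becomes forced and the end of that level. Before time $1-\rho$, such arrivals form a counting process with compensator at most $n/(M\rho)$. By the exponential martingale bound, there are more than $\nu n$ of them with probability at most $(e/(M\rho\nu))^{\nu n}$. This is at most $8^{-n}$ for large $M$, and Eq.~(\ref{loss}) follows.

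The unknowns of the map are the level and a guess bit for each variable, together with $W$ lists of $c=3w$ vectors in $\F_2^n$. Choose the constant $W$ so that $(1-2^{-c})^W\le\nu$. There are $n'=O(n)$ unknowns in all.

Values are computed level by level. Fix a level $h$, a variable $i$ and a bit $b$. For $\tau\in[n]^c$, let $\beta_\tau=1$ if the entries of $\tau$ other than $i$ lie below level $h$ and their values force variable $i$ to $b$. Otherwise let $\beta_\tau=0$. Since $w$ clauses contain at most $c$ variables, some $\beta_\tau$ equals $1$ whenever the lower levels force $i$ to $b$. In the manner of~\cite{Razborov}, use each list $(r_1,\dots,r_c)$ to compute the parity
\[
\sum_\tau\beta_\tau\,r_1(\tau_1)\cdots r_c(\tau_c).
\]
It vanishes if $\beta=0$. Otherwise it equals $1$ with probability at least $2^{-c}$. A variable of level $h$ takes the value $b$ if one of its $W$ parities for $b$ equals $1$, preferring $b=1$ in a tie. If none does, it takes its guess bit.

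Each $\beta_\tau$ is a function of at most $2c$ previously computed bits, and its truth table can be found in polynomial time. Each level thus multiplies the degree by at most a constant. The whole map has bounded degree and can be written out in polynomial time. Requiring its output to satisfy every clause gives a system as in Theorem~\ref{main}.

Fix $\sigma$ and the levels. While the computed values agree with $\sigma$, no parity forces a wrong value. The expected number of the $F'$ forced variables that all their parities miss is at most $\nu n$. By Jensen's inequality, the map outputs $\sigma$ with probability at least $2^{F'-\nu n-n}$. Summing over $\sigma$ and using Eq.~(\ref{loss}),
\[
\frac{S}{2^{n'}}\ge2^{-3\nu n}\big(p_w-2\cdot4^{-n}\big)\ge2^{-3\nu n-1}p_w .
\]
Apply Theorem~\ref{main} with a constant $\delta'$ such that $\delta'n'\le\nu n$. The time is at most $2^{4\nu n+1}/p_w\le2^{\delta n}/p_w$. The last claim follows from Eq.~(\ref{ppsz}), since $2^{2\ln2-1}<1.3071$.
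\end{IEEEproof}

\section{Conclusions}
I have shown that fault tolerance can be added to the brain-like features of MemComputing machines. The machines above are wired for a single instance, yet they withstand the corruption of a constant fraction of their gates. Specialization alone, therefore, does not make an architecture fragile. In line with the suggestion of~\cite{Brain}, memory plays a definite role. The short-term memories retain what the fluctuations have certified. The long-term memories carry the search across the states where faulty gates could stop it.

The result has clear limits. The constants $\varepsilon$ and $\eta$ are very small, the polynomial size is large, and the memories sum currents from many gates. The answer terminals switch at a rate $2^{-O(\sqrt n)}$, and the time to solution is exponential. The clocked circuits of~\cite{Anshu} are much more economical in their own setting. I also claim no speed advantage over conventional algorithms, for which subexponential bounds on 3-SAT have recently been reported (see~\cite{Majdoddin}). It remains open whether the same guarantees hold for deterministic equations as simple as Eqs.~(\ref{standard}), and whether fault-tolerant DMMs show the scale-free avalanches that link other DMMs to the brain.

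\end{document}
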